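\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\title{Exact discrepancy thresholds for zero-sum squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}{Observation}

\begin{document}
\maketitle

\begin{abstract}
A {\em zero-sum square} in a $\{-1,1\}$-matrix consists of four entries that lie at the corners of an axis-parallel square and add up to zero. The {\em split} matrices, in which a diagonal line separates the two signs, have no such square. We prove that for $n\geq 9$ every other $n\times n$ matrix without a zero-sum square has discrepancy at least $n^2-2\ceil{n/2}^2$, and that the extremal matrix is unique up to symmetry. This confirms a conjecture of Johnston. We also solve his problem on $m\times n$ matrices: we find the least discrepancy exactly when $9\leq m\leq n\leq m+2\floor{(m+1)/3}$, and we show that it is less than $m$ for all larger $n$. The proofs do not use a computer.
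\end{abstract}

\section{Introduction}
A \textit{square} in a matrix $(a_{i,j})$ is a set of four entries of the form $a_{i,j}$, $a_{i,j+s}$, $a_{i+s,j}$, $a_{i+s,j+s}$ with $s\geq 1$. Every large $\{-1,1\}$-matrix has a square whose entries are all equal, and Erickson \cite{E} asked how large the matrix has to be. After a first bound by Axenovich and Manske \cite{AM}, Bacher and Eliahou \cite{BE} showed that an $n\times n$ matrix can avoid such squares exactly when $n\leq 14$.

\par Ar\'evalo, Montejano, and Rold\'an-Pensado \cite{AMR} introduced the corresponding problem for \textit{zero-sum} squares, those with two entries of each sign. Here both signs must be common, so one bounds the \textit{discrepancy}, by which we mean the absolute value of the sum of all entries. One family has to be set aside. A matrix is \textit{split} if, after possibly reversing the order of its rows or columns, there is an integer $t$ such that $a_{i,j}=-1$ exactly when $i+j\leq t+1$. A split matrix has no zero-sum square, however small its discrepancy. We write $f(m,n)$ for the least discrepancy of a non-split $m\times n$ $\{-1,1\}$-matrix with no zero-sum square.

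\par It was shown in \cite{AMR} that $f(n,n)>n$ and $f(n,n+1)>n$ for $n\geq 5$. Johnston \cite{J} improved the first bound to $f(n,n)>n^2/4$, which to our knowledge is the best bound so far. Both proofs are inductions whose base cases are checked by computer. In the other direction, it was observed in \cite{AMR} that placing the $-1$'s on a lattice of spacing two creates no zero-sum square. Let us call the matrix with $a_{i,j}=-1$ exactly when $i$ and $j$ are both odd the \textit{lattice matrix}. Its discrepancy is about $n^2/2$, and on the evidence of a computer search Johnston conjectured that it is optimal for all $n\geq 9$. Our first theorem proves this.

\begin{theorem}\label{thm:square}
For every $n\geq 9$ we have $f(n,n)=n^2-2\ceil{n/2}^2$. Up to reflections and a change of sign, the minimum is attained only by the lattice matrix.
\end{theorem}

The formula fails for $n=8$ (see \cite{J} and Section \ref{sec:discussion}).

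\par Rectangular matrices are raised in both \cite{AMR} and \cite{J}, and Johnston asked for the asymptotics of $f(m,n)$. It turns out that the lattice matrix is optimal only when the matrix is close to a square. Its competitor is a split matrix with a single entry changed.

\begin{theorem}\label{thm:rectangle}
Let $9\leq m\leq n$ and $k=\floor{(m+1)/3}$.
\begin{enumerate}[(a)]
\item If $n\leq m+2k$, then
\[
f(m,n)=mn-2\max\left\{\left\lceil\frac m2\right\rceil\left\lceil\frac n2\right\rceil,\; 1+\sum_{i=1}^{n-k-1}\min\{i,m\}\right\}.
\]
\item If $n>m+2k$, then $f(m,n)\leq m-2$. If in addition $m+n$ is odd or $n\geq 4m$, then $f(m,n)$ is $0$ for even $mn$ and $1$ for odd $mn$.
\end{enumerate}
\end{theorem}

Substituting $k=m/3+O(1)$ gives the asymptotics for every aspect ratio.

\begin{corollary}\label{cor:asymptotic}
Let $\lambda_0=(7+\sqrt{33})/12\approx 1.062$. Uniformly for $n\geq m\geq 9$, we have $f(m,n)=\varphi(n/m)\,m^2+O(m)$, where
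\[
\varphi(\lambda)=\begin{cases}
\lambda/2 & \text{if } 1\leq\lambda\leq\lambda_0,\\
\lambda-(\lambda-1/3)^2 & \text{if } \lambda_0\leq\lambda\leq 4/3,\\
5/3-\lambda & \text{if } 4/3\leq\lambda\leq 5/3,\\
0 & \text{if } \lambda\geq 5/3.
\end{cases}
\]
\end{corollary}

The arguments in \cite{AMR,J} find a split submatrix by induction and then enlarge it one line at a time. We keep the enlargement step, which is due to Ar\'evalo, Montejano, and Rold\'an-Pensado. In place of the induction, we observe that two neighboring $2\times 2$ blocks whose sums have opposite signs already form a split submatrix, and that this small submatrix is enough to start the enlargement. The result is a triangle of one sign in a corner of the matrix. This triangle may be of any size, and most of our work goes into bounding the number of entries of its sign in the rest of the matrix.

\subsection*{Organization}
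Section \ref{sec:reduction} gives the constructions and reduces both theorems to a counting statement, Lemma \ref{lem:main}. In Section \ref{sec:wedges} we find the corner triangles and study the entries around them. We prove Lemma \ref{lem:main} in Section \ref{sec:count}, and Section \ref{sec:discussion} lists what remains open.

\par We view a matrix as a coloring of the \textit{board} $[0,b]\times[0,a]$, where $a=m-1$, $b=n-1$, and intervals consist of integers. The \textit{cell} $(x,y)$ lies in column $x$ and row $y$, with the origin at the lower left. It is black if its entry is $-1$ and white otherwise. We write
\[
Q(x,y;s)=\{(x,y),\,(x+s,y),\,(x,y+s),\,(x+s,y+s)\},
\]
and call this a \textit{unit square} when $s=1$. A \textit{rectangle} is a product of two intervals contained in the board. A coloring is \textit{good} if no square has exactly two black cells. Let $H_t$ be the set of cells with $x+y<t$, and let $h(t)=|H_t|$. Throughout, $9\leq m\leq n$ and
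\[
k=\floor{(m+1)/3},\qquad \tau=b-k,\qquad \mu=\ceil{m/2},\qquad \nu=\ceil{n/2}.
\]
Note that $3k-1\leq m\leq 3k+1$.

\section{Good colorings of low discrepancy}\label{sec:reduction}
The lower bounds in both theorems come from the next lemma.

\begin{lemma}\label{lem:main}
Let $n\leq m+2k$, and consider a good non-split coloring. After possibly exchanging the colors, it has at most $\max\{\mu\nu,\,h(\tau)+1\}$ black cells. If $m=n$, this bound can be replaced by $\mu^2$, with equality only for the lattice matrix and its reflections.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:square} and \ref{thm:rectangle}, assuming Lemma \ref{lem:main}]
Counting along diagonals, and rotating the board by a half turn, we see that
\begin{equation}\label{eq:h}
h(t)=\sum_{i=1}^t\min\{i,m\}\quad(0\leq t\leq n),\qquad h(t)+h(a+b+1-t)=mn.
\end{equation}
The coloring with black set $H_t$ is good, since the values of $x+y$ on a square have the form $\sigma,\sigma+s,\sigma+s,\sigma+2s$. In a split coloring the color changes at most once along each row and column, which shows that none of the colorings constructed below is split.

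\par The lattice matrix has $\mu\nu$ black cells. It is good, because a square of odd side has one black cell and a square of even side has none or four.

\par Next, for $t\leq\tau$, let the black set be $H_t\cup\{(b,k)\}$. A square containing $(b,k)$ has lower left corner $(b-s,k-s)$ with $s\leq k$, or $(b-s,k)$ with $s\leq a-k\leq 2k$. In both cases the coordinates of this corner add up to at least $b-k\geq t$, so $(b,k)$ is the only black cell of the square. Hence this coloring is good.

\par If $n\leq m+2k$, then $2\tau\leq a+b$, and \eqref{eq:h} gives $mn-2h(\tau)\geq h(\tau+1)-h(\tau)\geq 2$. So both $\mu\nu$ and $h(\tau)+1$ are at most $mn/2$. Theorem \ref{thm:square} and Theorem \ref{thm:rectangle}(a) now follow from the two constructions and Lemma \ref{lem:main}.

\par Finally, let $n>m+2k$ and $t=\floor{(m+n-1)/2}$, so that $m\leq t\leq\tau$. If $m+n$ is odd, then $h(t)=mn/2$. Starting from $H_t$, make $(b,k)$ black and $(0,a-k)$ white. The second change is the image of the first under a half turn and an exchange of colors, and no square contains both cells because $b>a$. We obtain a good coloring of discrepancy $0$.

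\par If $m+n$ is even, then $mn-2h(t)=m$, and $H_t\cup\{(b,k)\}$ has discrepancy $m-2$. If moreover $n\geq 4m$, we instead add to $H_t$ the cells $(b-j,2j)$ with $0\leq j<\floor{m/2}$. No two of them lie in a common square. Each is at horizontal distance at least $n-m/2-(t-1)>a$ from $H_t$, so it shares no square with a cell of $H_t$. This coloring is therefore good, and its discrepancy is $m-2\floor{m/2}$. As every discrepancy has the parity of $mn$, part (b) follows.
\end{proof}

\section{Wedges}\label{sec:wedges}
In this section and the next, $n\leq m+2k$ and the coloring is good. We constantly use the following form of goodness: \textit{if two cells of a square have different colors, then the other two have the same color.}

\par Two distinct cells \textit{touch} if they lie in a common unit square. A unit square is \textit{heavy} if it has at least three black cells and \textit{light} if it has at most one. Every unit square is heavy or light. Two unit squares are \textit{neighbors} if they share two cells.

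\subsection{Finding a wedge}
A rectangle \textit{agrees with $H_t$} if its black cells are exactly its cells in $H_t$. For a given $t$, the \textit{level} of $(x,y)$ is $x+y-t+1$, so $H_t$ consists of the cells of level at most $0$. The following lemma is a version of the enlargement step of \cite{AMR}. We prove it because we also need to know what happens when the enlargement first fails.

\begin{lemma}\label{lem:column}
Let $R$ be a rectangle with $r$ rows and at least $r-1$ columns which agrees with $H_t$ and does not meet column $b$. Let $C$ be the set of $r$ cells immediately to the right of $R$. Suppose that the lowest cell of $C$ has level $e\geq 1$ and that $r\geq e+2$. Then the level $i$ of any black cell of $C$ satisfies
\[
\frac{e+r-1}{2}<i<2e.
\]
Moreover, $C$ has no black cell if $r\geq 3e-1$, and at most one if $r\geq 3e-4$.
\end{lemma}
\begin{proof}
Put $E=e+r-1$, and let $c_i$ be the cell of $C$ of level $i$, for $e\leq i\leq E$. If $j\geq 2i$, then the square with right corners $c_i$ and $c_j$ has its left corners in $R$, at levels $2i-j\leq 0$ and $i\geq 1$. So $c_i$ and $c_j$ have the same color. If $i\geq 2$, then the cells immediately to the left of $c_i$ and $c_{i+1}$ are white, so $c_i$ and $c_{i+1}$ are not both black.

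\par Thus $c_e,c_{2e},c_{2e+1},\dots,c_E$ have the same color, and this color is white because $E\geq 2e+1$. Every $c_i$ with $2i\leq E$ has the color of $c_E$ and is also white. This proves the displayed inequalities. If $r\geq 3e-1$, no integer satisfies them. If $r\geq 3e-4$, any integer satisfying them is at least $2$ and equals $2e-2$ or $2e-1$, so there is at most one black cell.
\end{proof}

By transposition, the lemma also applies to the row above a rectangle. A half turn together with an exchange of colors replaces $t$ by $a+b+1-t$ and each level $i$ by $1-i$. So the lemma also applies, with the colors exchanged, to the column on the left or the row below. In these two cases $1-e$ is the largest level on the new line. Note that for $e\geq 2$ the condition $r\geq 3e-1$ implies $r\geq e+2$.

\begin{definition}
Let $2\leq t\leq b$. There is a {\em black wedge of size $t$} at the origin if the rectangle $[0,t]\times[0,\min\{t,a\}]$ agrees with $H_t$. This rectangle is the {\em frame} of the wedge. Wedges at the other corners and white wedges are defined by reflecting the board and exchanging the colors.
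\end{definition}

\begin{lemma}\label{lem:wedge}
If a heavy and a light unit square are neighbors, then there is a wedge whose frame contains both.
\end{lemma}
\begin{proof}
Exactly one of the two common cells is black. The other two cells of the heavy square are then black, and the other two cells of the light square are white. After reflecting the board, the union $R_0$ of the two squares is therefore
\[
\begin{matrix}\bullet&\circ&\circ\\ \bullet&\bullet&\circ\end{matrix}
\qquad\text{or}\qquad
\begin{matrix}\circ&\circ\\ \bullet&\circ\\ \bullet&\bullet\end{matrix}
\]
and it agrees with $H_t$ for some $2\leq t\leq a+b-1$. Using a half turn and an exchange of colors, we may assume that $t\leq(a+b+1)/2$. Then $t\leq b$ and $t\leq a+k$.

\par Consider the rectangles which contain $R_0$, agree with $H_t$, and have their upper left and lower right corners at levels in $\{0,1\}$. One of them is $R_0$. Let $R$ be a maximal one.

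\par Suppose that the lower right corner of $R$ has level $0$. Then it is not in column $b$, as $t\leq b$. If $R$ has $r$ rows, it has $r$ or $r-1$ columns, so $r\geq 3$. Lemma \ref{lem:column} with $e=1$ lets us add a column on the right, contrary to maximality. So this corner has level $1$. The same argument now lets us add a row below, unless $R$ meets row $0$. Hence the lower right corner is $(t,0)$. In the same way, the upper left corner either has level $1$ and lies in column $0$, or has level $0$ and lies in row $a$.

\par In the first case $R=[0,t]^2$ and we are done. In the second, $t>a$ and $R=[t-a-1,t]\times[0,a]$. We then add the remaining columns on the left one at a time. For column $x$ we apply Lemma \ref{lem:column} with $e=t-a-x\in[2,k]$ and $r=m\geq 3k-1$.
\end{proof}

For the rest of this section, suppose that there is a black wedge of size $t$ at the origin, and put $T=\floor{3t/2}$. In particular, all of $H_t$ is black. The first part of the next lemma appears in \cite{AMR}.

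\begin{lemma}\label{lem:grow}
If $t<2m/3$, then $T\leq a$ and $[0,T-1]^2$ agrees with $H_t$. If $t\geq 2m/3$, then $[0,\min\{b,t+k-1\}]\times[0,a]$ agrees with $H_t$.
\end{lemma}
\begin{proof}
Suppose that $[0,c-1]^2$ agrees with $H_t$, where $t+1\leq c\leq\min\{a,T-1\}$. Then $e=c-t+1$ satisfies $e\geq 2$ and $3e-1\leq c$. By Lemma \ref{lem:column} we can add column $c$ and then row $c$. So if $t\leq a$, then $[0,\min\{a,T-1\}]^2$ agrees with $H_t$, which gives the first statement.

\par If $t\geq 2m/3$, then $T-1\geq a$, so $[0,\max\{a,t\}]\times[0,a]$ agrees with $H_t$. Each further column $x\leq\min\{b,t+k-1\}$ is added by Lemma \ref{lem:column} with $e=x-t+1\in[2,k]$ and $r=m$.
\end{proof}

\subsection{Stray cells}
A black cell outside $H_t$ will be called \textit{stray}, and a rectangle is \textit{tame} if no two stray cells in it touch. A unit square in a tame rectangle is light if it has at most one cell in $H_t$. Our aim is to show that a wedge of size at least $3$ makes a large part of the board tame. We first show that certain cells of a tame rectangle are white, and then that a tame rectangle with white corners can be enlarged.

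\begin{lemma}\label{lem:white}
Let $t\geq 3$ and let $R=[0,c]\times[0,d]$ be tame. If $Q(i,j;s)\subseteq R$, where $i+j\leq t-3$ and $i+j+s\geq t$, then $(i,j)$ is the only black cell of this square. Consequently:
\begin{enumerate}[(a)]
\item $R$ has no stray cell $(x,y)$ with $|x-y|\leq t-3$;
\item $R$ has no stray cell $(x,0)$ with $x\leq d+t-3$, and no stray cell $(0,y)$ with $y\leq c+t-3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=(i+s,j)$, $v=(i,j+s)$, and $w=(i+s,j+s)$. If one of these cells is black, then at least two are. By symmetry we may then assume that $u,v$ are black or that $u,w$ are black. We use the squares
\begin{align*}
Q(i+1,j;s-1)&=\{(i+1,j),\,u,\,(i+1,j+s-1),\,(i+s,j+s-1)\},\\
Q(i+1,j+1;s-1)&=\{(i+1,j+1),\,(i+s,j+1),\,(i+1,j+s),\,w\}.
\end{align*}
Both lie in $R$, and in each of them the first cell is the only one in $H_t$.

\par If $u$ and $v$ are black, then $(i+1,j+s-1)$ touches $v$ and is white. The first square shows that $(i+s,j+s-1)$ is black. By symmetry $(i+s-1,j+s)$ is black as well, and these two cells touch, a contradiction.

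\par If $u$ and $w$ are black, then $(i+s,j+s-1)$ touches $w$ and is white. The first square shows that $(i+1,j+s-1)$ is black. Now $(i+1,j+s)$ and $(i+s,j+1)$ both touch stray cells and are white. So the second square has exactly two black cells, a contradiction.

\par For (a), we may assume that $x\geq y$. If $x<t$, the cell lies in the frame and is not stray. Otherwise use $Q(x-y,0;y)$. For (b), use $Q(t-3,0;x-t+3)$ and its transpose.
\end{proof}

\begin{lemma}\label{lem:corners}
Let $[0,c]\times[0,d]$ be tame, where $c,d\geq t$ and $c<b$. If $(c,0)$ and $(c,d)$ are white, then $[0,c+1]\times[0,d]$ is tame. The transposed statement also holds.
\end{lemma}
\begin{proof}
Otherwise there is a heavy unit square $Q(c,y;1)$ with $0\leq y<d$. Its neighbor $Q(c-1,y;1)$ is light. So in rows $y$ and $y+1$, column $c-1$ is white, column $c+1$ is black, and column $c$ has exactly one black cell. Suppose that this cell is $(c,y+1)$. Then $y+2\leq d$, since $(c,d)$ is white. The squares $Q(c-1,y+1;1)$ and $Q(c-1,y;2)$ show that $(c-1,y+2)$, $(c,y+2)$, and $(c+1,y+2)$ have the same color, and $Q(c,y+1;1)$ shows that it is black. So $(c,y+1)$ and $(c,y+2)$ are touching stray cells, a contradiction. If the black cell is $(c,y)$, then $y\geq 1$ and we argue in the same way with row $y-1$.
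\end{proof}

\begin{proposition}\label{prop:tame}
If $3\leq t\leq a$, then $[0,\min\{b,a+t-2\}]\times[0,a]$ is tame.
\end{proposition}
\begin{proof}
We first show that $[0,a]^2$ is tame. The frame $[0,t]^2$ is tame, so suppose that $[0,s-1]^2$ is tame and $[0,s]^2$ is not, where $t<s\leq a$. By Lemma \ref{lem:white}, the cells $(s-1,0)$, $(0,s-1)$, and $(s-1,s-1)$ are white. By Lemma \ref{lem:corners}, both $[0,s]\times[0,s-1]$ and $[0,s-1]\times[0,s]$ are tame. The touching stray cells must then lie in $Q(s-1,s-1;1)$. This square is heavy, so $(s,s-1)$, $(s-1,s)$, and $(s,s)$ are black. For $t\geq 4$, the first of these contradicts Lemma \ref{lem:white}(a) in $[0,s]\times[0,s-1]$.

\par Let $t=3$. By $Q(0,0;s)$, one of $(s,0)$ and $(0,s)$ is black, say $(s,0)$. Then $(s-1,1)$ is white, and $Q(0,1;s-1)$ shows that $(0,s)$ is black too. The cell $(s,s-2)$ touches $(s,s-1)$ and is white, so $Q(2,0;s-2)$ shows that $(2,s-2)$ is black. By symmetry, so is $(s-2,2)$. But $(2,2)$ and $(s-2,s-2)$ are white by Lemma \ref{lem:white}(a). Hence $s>4$ and $Q(2,2;s-4)$ has exactly two black cells, a contradiction.

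\par Now suppose that $[0,c]\times[0,a]$ is tame, where $a\leq c\leq a+t-3$ and $c<b$. Lemma \ref{lem:white} shows that $(c,0)$ and $(c,a)$ are white, so Lemma \ref{lem:corners} adds one more column. The proposition follows by induction.
\end{proof}

\section{Counting black cells}\label{sec:count}
All of our counts use the following fact, which is proved by cutting a rectangle into pieces of size at most $2\times 2$.

\begin{observation}\label{obs:kings}
A $p\times q$ rectangle in which no two black cells touch has at most $\ceil{p/2}\ceil{q/2}$ black cells.
\end{observation}

\subsection{Colorings without wedges}
We begin with the case of equality in Theorem \ref{thm:square}.

\begin{lemma}\label{lem:unique}
Let $m=n$. If all unit squares are light and there are $\mu^2$ black cells, then the coloring is the lattice matrix up to reflections.
\end{lemma}
\begin{proof}
Suppose first that $n$ is odd, and let $y$ be even. Applying Observation \ref{obs:kings} to the rows below and above row $y$, we find that row $y$ has $\mu$ black cells. These must lie in the even columns, and as $y$ varies they account for all $\mu^2$ black cells.

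\par Now let $n\geq 10$ be even. Cut the board into the \textit{blocks} $Q(2i,2j;1)$. Each has exactly one black cell $(2i+\alpha,2j+\beta)$, and we call $(\alpha,\beta)\in\{0,1\}^2$ its \textit{type}. Since black cells do not touch, $\alpha$ is non-decreasing along each row of blocks and $\beta$ is non-decreasing along each column of blocks. A \textit{window} is a $2\times 2$ array of blocks. When discussing a window, we translate coordinates so that it is $[0,3]^2$. We need three facts.

\par \textit{(i) If two blocks of a window have the same type $(\alpha,\beta)$, then at least three do.} This follows from $Q(\alpha,\beta;2)$.

\par \textit{(ii) Suppose that a window meets neither the left nor the bottom edge of the board. If the three blocks other than the upper right one have type $(\alpha,\beta)$, then so does the fourth. The reflected statements also hold.} Let the fourth type be $(\alpha',\beta')$, so $\alpha'\geq\alpha$ and $\beta'\geq\beta$. If both inequalities are strict, then $Q(0,0;3)$ has exactly two black cells. If only the first is strict, then $(0,\beta+2)$ and $(3,\beta+2)$ are black. By $Q(0,\beta-1;3)$, one of $(0,\beta-1)$ and $(3,\beta-1)$ is black, but these touch the black cells $(0,\beta)$ and $(2,\beta)$ respectively. The case where only the second is strict is symmetric.

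\par \textit{(iii) Two windows that share a column of two blocks cannot both have four different types.} In a window with four different types, each of $\alpha$ and $\beta$ takes each value twice. By monotonicity, either the black cells are the four corners of the window, or $\alpha$ depends only on the row and $\beta$ only on the column. Suppose the former. Since $n\geq 10$, we may assume that the board has three rows above the window. Then $Q(0,3;3)$ shows that $(0,6)$ or $(3,6)$ is black, which contradicts the monotonicity of $\beta$. So both windows would be of the latter kind, and $\beta$ would alternate along their three columns. If $\alpha=1$ in the lower row, then the window with $\beta=1$ on the left has $(1,1)$ and $(2,2)$ black. If $\alpha=0$ in the lower row, then the window with $\beta=0$ on the left has $(1,2)$ and $(2,1)$ black. Either way two black cells touch, which proves (iii).

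\par The windows that do not meet the boundary of the board form an array of side $n/2-3\geq 2$. By (iii), (i), and (ii), one of them has four equal types. By (i) and (ii) this passes to any such window that shares two blocks with it. So all blocks away from the boundary have the same type. A boundary block that is not at a corner lies in a window meeting only one edge, and (i) and (ii) show that it has this type as well. Finally, (ii) gives the same for the four corner blocks. Hence all blocks have the same type, as required.
\end{proof}

\subsection{Small wedges}
We next show that the white cells around a small wedge make up for the black cells in it. Proposition \ref{prop:tame} does not cover wedges of size $2$, so we treat them separately.

\begin{lemma}\label{lem:two}
Suppose that every heavy unit square in the first four columns lies in the frame of a black wedge of size $2$.
\begin{enumerate}[(a)]
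\item These columns have at most $2\mu$ black cells. If equality holds and there is such a wedge at the origin, then $(3,1)$ or $(1,3)$ is black.
\item If there is such a wedge at the origin, $[0,5]^2$ is tame, and $(3,1)$ is black, then $[4,5]\times[0,5]$ has at most two black cells.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The only heavy unit square in such a frame is the one at the corner of the board. Suppose that there is such a wedge at the origin. By $Q(1,0;2)$, the cells $(3,0)$ and $(3,2)$ have the same color, and similarly so do $(0,3)$ and $(2,3)$. As $Q(2,2;1)$ is light, at most one of $(3,0)$, $(0,3)$, and $(3,3)$ is black. By $Q(0,0;3)$, none of them is. So the only possible stray cells in $[0,3]^2$ are $(3,1)$ and $(1,3)$, and $Q(1,1;2)$ shows that they are not both black.

\par Thus $[0,3]^2$ has at most four black cells. By Observation \ref{obs:kings}, this also holds if there is no such wedge at the origin. The same bound applies at the upper left corner, so the four columns have at most $8+2\ceil{(m-8)/2}=2\mu$ black cells. Equality requires four black cells in $[0,3]^2$.

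\par (b) The cells $(4,0)$, $(4,1)$, and $(4,2)$ touch $(3,1)$ and are white. By $Q(0,1;3)$, one of $(3,4)$ and $(0,4)$ is black, and in the latter case $Q(0,0;4)$ shows that $(4,4)$ is black. So $(3,4)$ or $(4,4)$ is black, and $(4,3)$ is white.

\par Suppose that $[4,5]\times[0,5]$ has three black cells. Then there is one in each of the pairs of rows $\{0,1\}$, $\{2,3\}$, and $\{4,5\}$. The lower two lie in column $5$ and do not touch, and by $Q(3,0;2)$ they are not $(5,0)$ and $(5,2)$. So $(5,3)$ is black, and $(4,4)$ and $(5,4)$ are white. Then $(3,4)$ is black, so $(3,5)$ and $(4,5)$ are white, and the third cell is $(5,5)$. Now $Q(3,3;2)$ has exactly two black cells, a contradiction.
\end{proof}

\begin{lemma}\label{lem:strip}
Suppose that there is a black wedge of size $t$ at the origin, where $3\leq t<2m/3$, and let $q=\floor{3t/4}+1$. Then $q\leq\mu$, and fewer than $q\mu$ black cells $(x,y)$ have $x<2q$.
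\end{lemma}
\begin{proof}
Let $T=\floor{3t/2}$. We have $2q=T+1$ for odd $T$ and $2q=T+2$ for even $T$. So $2q\leq m+1$, and hence $q\leq\mu$. All cells with $x<2q$ lie in the tame rectangle given by Proposition \ref{prop:tame}, which also contains $[0,8]^2$. We apply Lemma \ref{lem:white} in this rectangle.

\par Let $S$ be the part of the board in $[0,2q-1]^2$. It contains $H_t$, and by Observation \ref{obs:kings} at most $q(\mu-q)$ black cells lie above it. So it suffices to show that the number $z$ of stray cells in $S$ is less than $D:=q^2-t(t+1)/2$. Writing $u=\floor{t/4}$, we have the following values.
\[
\begin{array}{c|cccc}
t & 4u & 4u+1 & 4u+2 & 4u+3\\ \hline
T & 6u & 6u+1 & 6u+3 & 6u+4\\
q & 3u+1 & 3u+1 & 3u+2 & 3u+3\\
D & u^2+4u+1 & u^2 & (u+1)^2 & u^2+4u+3
\end{array}
\]
By Lemma \ref{lem:grow}, there are no stray cells in $[0,T-1]^2$.

\par \textbf{Case 1: $T$ is odd.} Here $S=[0,T]^2$, and $(T,T)$ is white by Lemma \ref{lem:white}(a). Apply Lemma \ref{lem:column} to $[0,T-1]^2$ with $r=T$ and $e=\floor{t/2}+1$. It shows that $S$ has at most one black cell in column $T$, and likewise in row $T$. So $z\leq 2$, which is less than $D$ unless $t=5$. For $t=5$, the same lemma leaves only $(7,2)$ and $(2,7)$ as possible stray cells. By Lemma \ref{lem:white}, the cell $(7,8)$ and the corner $(1,8)$ of $Q(1,1;7)$ are white. Then $Q(1,2;6)$ shows that $(7,2)$ is white. By symmetry so is $(2,7)$, and $z=0<D$.

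\par \textbf{Case 2: $T$ is even and $t\geq 4$.} By Lemma \ref{lem:white}, a stray cell $(x,y)\in S$ with $x\geq y$ has $x\in\{T,T+1\}$ and $1\leq y\leq x-t+2\leq 2u+4$. So there are at most $u+2$ such cells, and likewise at most $u+2$ with $y\geq x$. Thus $z\leq 2u+4$, which is less than $D$ unless $t=4$. For $t=4$ we have $D=6$. Three stray cells with $x\geq y$ would have to lie in rows $1$, $3$, and $5$, the last of them at $(7,5)$. So $z=6$ would make both $(7,5)$ and $(5,7)$ black. Since $(5,5)$ and $(7,7)$ are white, this is ruled out by $Q(5,5;2)$.

\par \textbf{Case 3: $t=3$.} Here $S=[0,5]^2$ and $D=3$. By Lemma \ref{lem:white}, no stray cell of $[0,8]^2$ lies in row $0$, in column $0$, or on the diagonal $x=y$. For $s\in\{4,5\}$, the squares $Q(1,0;s)$, $Q(1,1;s-1)$, and $Q(0,1;s)$ then show that $(s+1,s)$, $(1,s)$, $(s,1)$, and $(s,s+1)$ have the same color. The first and last of these touch, so all four are white. The stray cells of $S$ therefore lie in $Q(4,2;1)\cup Q(2,4;1)$, and $z\leq 2$.
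\end{proof}

\subsection{The largest wedge}
\begin{proof}[Proof of Lemma \ref{lem:main}]
If there is no wedge, then by Lemma \ref{lem:wedge} the unit squares are all light or all heavy. After exchanging the colors if necessary, they are all light, and we are done by Observation \ref{obs:kings} and Lemma \ref{lem:unique}.

\par Otherwise, let $t$ be the largest size of a wedge. We may assume that there is a black wedge of size $t$ at the origin. Let $N$ be the number of black cells. We will show that either $N<\mu\nu$, or else $n>m$ and $N\leq h(\tau)+1$. This proves the lemma.

\par \textbf{Case 1: $t=2$.} By Lemma \ref{lem:wedge}, whenever a heavy and a light unit square are neighbors, one of them is at a corner of the board. Since $Q(1,0;1)$ is light, all unit squares other than the four at the corners are light. By the same lemma, every heavy one lies in the frame of a black wedge of size $2$. So Lemma \ref{lem:two}(a) applies to the first four and to the last four columns, and
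\[
N\leq 2\mu+2\mu+\mu\ceil{(n-8)/2}=\mu\nu.
\]
If $N=\mu\nu$, then $(3,1)$ or $(1,3)$ is black. Neither this count nor Lemma \ref{lem:two} uses more about the dimensions than $m,n\geq 9$, so after transposing we may assume that $(3,1)$ is black. The rectangle $[0,5]^2$ is tame. By Lemma \ref{lem:two}(b), columns $4$ and $5$ together have at most $2+\ceil{(m-6)/2}=\mu-1$ black cells. This lowers the bound for the middle $n-8\geq 1$ columns by one, a contradiction. Hence $N<\mu\nu$.

\par \textbf{Case 2: $3\leq t<2m/3$.} Let $q=\floor{3t/4}+1$, and let $c\leq b$ be largest such that $[0,c]\times[0,a]$ is tame. If $c=b$, then Lemma \ref{lem:strip} and Observation \ref{obs:kings} give $N<q\mu+(\nu-q)\mu=\mu\nu$. So assume that $c<b$. By Proposition \ref{prop:tame}, $c\geq a+t-2$.

\par There is a heavy unit square in columns $c$ and $c+1$, and we consider any such square. Its left neighbor is light, so both lie in the frame of a wedge of some size $t'\leq t$. As $c+1>t'$, this wedge is at a corner on the right. It is black, because the heavy square is the one nearer to that corner. Its frame meets column $c-1$, so $b-t'\leq c-1$. On the other hand, the last $t'$ cells of row $0$ or of row $a$ are black, so tameness gives $b-t'+1\geq c$. Hence $t'=b-c+1$, and
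\begin{equation}\label{eq:apart}
t+t'\leq n-m+3\leq 2k+3.
\end{equation}

\par Let $q'=\floor{3t'/4}+1$. The last $2q'$ columns have at most $q'\mu$ black cells. For $t'\geq 3$ this is Lemma \ref{lem:strip} after a reflection. For $t'=2$ it is Lemma \ref{lem:two}(a) after a reflection, since every heavy unit square in the last four columns lies in columns $c$ and $c+1$, and so in the frame of a black wedge of size $b-c+1=2$.

\par The columns between the first $2q$ and the last $2q'$, if there are any, lie in the tame rectangle and miss $H_t$. So if $2q+2q'\leq n+1$, then $q+q'\leq\nu$ and
\[
N<q\mu+q'\mu+(\nu-q-q')\mu=\mu\nu.
\]
By \eqref{eq:apart},
\begin{equation}\label{eq:width}
2q+2q'\leq (t+t')+\left\lfloor\frac{t+t'}{2}\right\rfloor+4\leq n-(m-k)+8.
\end{equation}
This is at most $n+1$ when $m\geq 10$. The only remaining possibility is that $m=9$ and equality holds throughout \eqref{eq:width}. In that case $t+t'=n-6$ and $\floor{(t+t')/2}=4$, so $n\geq 14$ and $\tau\geq 10$. The two sets of columns then cover the board, and $q,q'\leq 4$ because $t\leq 5$. Thus $N<8\mu=40<h(\tau)$.

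\par \textbf{Case 3: $t\geq 2m/3$.} The coloring is not split, so Lemma \ref{lem:grow} gives $t+k\leq b$. In particular $n\geq t+k+1>m$. Put $d=\tau-t\geq 0$. The columns before column $t+k=b-d$ agree with $H_t$. By Lemma \ref{lem:column} with $e=k+1$ and $r=m\geq 3e-4$, column $t+k$ has at most one black cell. By \eqref{eq:h} we have $h(\tau)-h(t)\geq d\min\{t+1,m\}$. So to prove $N\leq h(\tau)+1$, it suffices to show that the last $d$ columns have at most $d\min\{t+1,m\}$ black cells.

\par This is clear if $t\geq a$, so let $t<a$. By Proposition \ref{prop:tame}, each of these columns with index at most $a+t-2$ has at most $\mu\leq t+1$ black cells. We are therefore done unless $b\geq a+t-1$, in which case $d\geq a-k-1\geq 4$. From $t\geq 2m/3\geq 2k-2/3$ we get $t\geq 2k$, and so $b\leq a+2k\leq a+t$. Thus only the last two columns can have index greater than $a+t-2$. The last four columns then have at most $\mu+2m<4(t+1)$ black cells in total, which completes the proof.
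\end{proof}

\section{Discussion}\label{sec:discussion}
The wedge of size $5$ in Lemma \ref{lem:strip} explains why Theorem \ref{thm:square} starts at $n=9$. To rule out the stray cells $(7,2)$ and $(2,7)$ we needed a ninth row and column. On the $8\times 8$ board, the black set $H_5\cup\{(7,2),(2,7)\}$ gives a good coloring with $17$ black cells. Its discrepancy is $30$, while that of the lattice matrix is $32$.

\par For $9\leq m\leq n$, Theorem \ref{thm:rectangle} gives the exact value of $f(m,n)$ except when $m+n$ is even and $m+2k<n<4m$. In that range we have only shown that $0\leq f(m,n)\leq m-2$. The best split matrices there have discrepancy $m$, and one can lower this by changing isolated entries, no two of which lie in a common square. This suggests a problem about non-attacking queens in a triangular region. We do not know the least constant $C$ such that $f(m,n)\leq 1$ whenever $n\geq(C+o(1))m$. Our results give $5/3\leq C\leq 4$.

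\par Ar\'evalo, Montejano, and Rold\'an-Pensado \cite{AMR} also proposed replacing squares by equally spaced $\ell\times\ell$ submatrices, for even $\ell\geq 4$. Our starting point, that a change of sign between neighboring blocks determines both blocks up to symmetry, is special to $\ell=2$, so this problem seems to need a different argument.

\end{document}
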